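\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\sym}{\mathrm{sym}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Oo}{\mathcal O}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Density of smooth isometric immersions in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $W^{2,p}$ isometric immersion of a compact Riemannian $n$-manifold into $\R^N$ is a strong limit of smooth isometric immersions, provided that $n\le p<\infty$ and $N\ge n(n+7)/2$. No condition is imposed on the curvature or on the second fundamental form. In particular, the bending energy of surfaces in $\R^9$ has no Lavrentiev gap. An explicit example shows that density fails for the round sphere in $\R^4$.
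\end{abstract}

\maketitle

\section{The density problem and the main results}

This paper concerns the approximation of Sobolev isometric immersions by smooth ones. The problem has been studied in codimension one, where all known positive results rest on the rigidity of the immersions. Below we recall the setting and state our results, which are: (i) density for arbitrary metrics in high codimension, where no such rigidity is available, and (ii) a topological obstruction to density in codimension $n$.

\subsection{The set-up: immersions with finite bending energy}

Let $M$ be the closure of a relatively compact Lipschitz domain in a smooth Riemannian manifold of dimension $n\ge2$, with metric $g$. Closed manifolds are included. A map is called smooth, or $\mathcal C^2$, on $M$ if it is so in a neighbourhood of $M$. Define:
$$W^{2,p}_{iso}(M,\R^N)=\big\{u\in W^{2,p}(M,\R^N);\ du\cdot du=g\ \mbox{ a.e. in }M\big\}.$$
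For $p=2$, this is the admissible set of the nonlinear bending theories of plates and shells \cite{FJM,KS}. Mollification destroys the constraint $du\cdot du=g$. The question is whether the constraint can be restored at a small cost in the second derivatives.

\subsection{Density: the case $N\ge n(n+7)/2$}

Recall that a map is \emph{free} if its partial derivatives of orders one and two are linearly independent at every point.

\begin{theorem}\label{main}
Assume that:
$$N\ge \frac{n(n+7)}2\qquad\mbox{and}\qquad n\le p<\infty.$$
Then, for every $u\in W^{2,p}_{iso}(M,\R^N)$, there is a sequence of smooth free isometric immersions $u_k:(M,g)\to\R^N$ such that:
\begin{itemize}
\item[(i)] $u_k\to u$ strongly in $W^{2,p}(M,\R^N)$,
\item[(ii)] if $u\in\mathcal C^2(M,\R^N)$, then $u_k\to u$ in $\mathcal C^2(M,\R^N)$.
\end{itemize}
\end{theorem}

No dimensions are added to the target of $u$, and the second fundamental form of $u$ may degenerate in an arbitrary way. The bound on $N$ exceeds by $3n$ the Janet dimension $n(n+1)/2$, below which a generic metric has no smooth isometric immersion at all \cite{Gr}. An immediate consequence is:

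\begin{corollary}
Let $n=2$ and $N\ge9$. Every functional that is continuous on $W^{2,2}(M,\R^N)$, for instance the bending energy $\int_M|\nabla^2u|^2$ with a force term, has the same infimum over smooth isometric immersions as over $W^{2,2}_{iso}(M,\R^N)$.
\end{corollary}

\subsection{Failure of density: the case $N=2n$}

The obstructions to density are not confined to hypersurfaces.

\begin{theorem}\label{counter}
Let $n$ be even, and write points of the unit sphere $S^n$ as $(x_0,x')\in\R\times\R^n$. The map:
$$u:S^n\to\mathbb C^n=\R^{2n},\qquad u(x_0,x')=(x_0+i|x'|)\,x',$$
is a $\mathcal C^{1,1}$ isometric immersion. It is not a $W^{2,n}$ limit of smooth isometric immersions of $S^n$ into $\R^{2n}$.
\end{theorem}

\subsection{Notation}

We put $s=n(n+1)/2$, so that our assumption reads $N-n-s\ge2n$. The space of symmetric $n\times n$ matrices is $\Sym$, and $\xi\odot\zeta=\sym(\xi\otimes\zeta)$. We write $D$ for coordinate derivatives, $\nabla$ for covariant derivatives, and $\gamma(F)=DF^TDF$. The balls $B_r\subset\R^n$ are centred at $0$, while $B(x,r)$ is a geodesic ball.

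A constant is \emph{controlled} if it depends only on $n,N,p,(M,g)$ and on the constants in the hypotheses of the statement at hand. In particular, it is independent of the small parameter $\sigma$ used below. The constants $c,C,C_k>0$ are controlled. We write $F=\Oi(t)$ if $|D^kF|\le C_kt$ for all $k\ge0$.

\subsection{Discussion and relation to earlier work}

For flat planar domains in $\R^3$, density in $W^{2,2}$ is due to Pakzad \cite{Pa} in the convex case and to Hornung \cite{Ho} for more general domains. Liu and Pakzad \cite{LP} extended it to flat hypersurfaces. These proofs use developability. Derfner, Kupferman and Maor \cite{DKM} showed that density fails for negatively curved surfaces in $\R^3$, because of branch points.

Jerrard and Pakzad \cite{JP} raised the question of density in higher codimension, in the context of flat domains with $N<2n$. We know of no previous density theorem in codimension greater than one. Theorem \ref{main} settles the problem for all metrics when the codimension is high. It does not cover $p<n$ or the intermediate codimensions, which include the range studied in \cite{JP}.

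The existence theorems of Nash \cite{Na2}, Gromov \cite{Gr} and G\"unther \cite{Gu2}, and the recent theorem for surfaces in $\R^4$ \cite{OA}, use oscillations whose second derivatives are not small. The approximation results derived from Nash's implicit function theorem \cite{Gr} require more than two derivatives and a nondegeneracy condition such as freeness.

We follow G\"unther's scheme of adding primitive metrics to a free map, using Nash's spirals \cite{Na1}. Lemma \ref{gunther} is his perturbation theorem \cite{Gu1}, reproved with the uniformity that we need. Two points go beyond this scheme. First, we remove a metric defect of size $\sigma^2$ by a displacement of size $\sigma$, uniformly, even when the map being corrected has curvature much larger than $\sigma$. This is what gives strong convergence. Second, we adapt the wavelength of the correction to $u$ with no logarithmic loss at $p=n$. That argument is modelled on the bounds for adaptive mesh refinement in \cite{BDD}.

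\section{Free maps of small curvature and the perturbation lemma}

Let $0<\sigma\le1$. A smooth map $F$ from an open subset of $\R^n$ into $\R^N$ is \emph{$\sigma$-regular} if:
\begin{equation}\label{reg}
\gamma(F)=\Id+\Oi(\sigma),\qquad |D^2F|\le C\sigma^{2/3},\qquad D^3F=\Oi(\sigma).
\end{equation}
Define $A_F(x):\R^N\to\R^n\times\Sym$ by $A_Fz=(\partial_iF\cdot z,\ \sigma^{-1}\partial_{ij}F\cdot z)$. We call $F$ \emph{$\sigma$-free}, with constant $c$, if at each point:
\begin{equation}\label{free}
|A_F^T(b,q)|=\Big|\sum_i b_i\partial_iF+\frac1\sigma\sum_{i,j}q_{ij}\partial_{ij}F\Big|\ge c\,(|b|+|q|)\qquad\forall (b,q)\in\R^n\times\Sym.
\end{equation}
By (\ref{reg}) we have $DA_F=\Oi(1)$, but $A_F$ itself need not be uniformly bounded. This does no harm:

\begin{lemma}\label{pinv}
Let $A$ be a smooth matrix field with $|A^Tz|\ge c|z|$ for all $z$, and with $DA=\Oi(1)$. Then the right inverse $A^+=A^T(AA^T)^{-1}$ and the orthogonal projection $\Pi=\Id-A^+A$ onto $\ker A$ are $\Oi(1)$.
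\end{lemma}

\begin{proof}
In the operator norm, $|A^+|\le1/c$ and $|\Pi|\le1$. The bounds on derivatives follow by induction from:
$$\partial A^+=-A^+(\partial A)A^++\Pi(\partial A)^T(A^+)^TA^+,\qquad
\partial\Pi=-\Pi(\partial A)^T(A^+)^T-A^+(\partial A)\Pi.\qedhere$$
\end{proof}

We shall repeatedly use the identity:
\begin{equation}\label{expand}
\gamma(G+v)-\gamma(G)=2\,\sym D(DG^Tv)-2\,v\cdot D^2G+\gamma(v).
\end{equation}

\begin{lemma}\label{gunther}
Let $\chi\in\mathcal C_c^\infty(\R^n)$ satisfy $\chi=\Oi(1)$, let $G$ be smooth near $\mathrm{supp}\,\chi$, and let $\Lambda>0$. Let $E=\Oi(\Lambda)$ be a field on $\R^n$ of linear maps $\R^n\times\Sym\to\R^N$ such that:
$$DG^TE(b,q)=b,\qquad E(b,q)\cdot D^2G=q\qquad\mbox{on }\mathrm{supp}\,\chi.$$
Let $h=\Oi(\delta\Lambda^{-2})$ be a symmetric matrix field supported in $\{\chi=1\}$. If $\delta$ is below a controlled threshold, then there is a smooth $v$, supported in $\mathrm{supp}\,\chi$, with:
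$$\gamma(G+v)=\gamma(G)+h,\qquad v=\Oi(\delta/\Lambda).$$
The constants are independent of $\Lambda$ and of the size of $\mathrm{supp}\,\chi$.
\end{lemma}

\begin{proof}
For $w\in\mathcal C^{2,1/2}(\R^n,\R^N)$, set:
\begin{equation*}
\begin{split}
P_i&=-(1-\Delta)^{-1}(\Delta w\cdot\partial_iw),\\
Q_{ij}&=(1-\Delta)^{-1}\Big(\partial_iw\cdot\partial_jw+2\Delta w\cdot\partial_{ij}w-2\sum_k\partial_{ik}w\cdot\partial_{jk}w\Big).
\end{split}
\end{equation*}
Applying $1-\Delta$, one checks that $\gamma(w)=2\,\sym DP+Q$. By the Schauder estimates, $P$ and $Q$ are bounded quadratic operators from $\mathcal C^{2,1/2}$ to $\mathcal C^{2,1/2}$. They commute with translations. The product rule gives $\gamma(\chi^2w)=2\,\sym D(\chi^2\tilde P)+\chi^2\tilde Q$, where:
$$\tilde P=\chi^2P+\chi|w|^2D\chi,\qquad
\tilde Q=\chi^2Q-8\chi\, D\chi\odot P-2|w|^2(D\chi\otimes D\chi+\chi D^2\chi).$$
By (\ref{expand}), the field $v=\Lambda^{-1}\chi^2w$ solves our problem as soon as:
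\begin{equation}\label{fix}
w=\Lambda^{-1}E\Big(-\tilde P(w),\ \tfrac12\big(\tilde Q(w)-\Lambda^2h\big)\Big).
\end{equation}
For small $\delta$, the right hand side is a contraction of a ball of radius $C\delta$ in $\mathcal C^{2,1/2}$, so (\ref{fix}) has a solution there.

Assume that $\|w\|_{\mathcal C^{k+2,1/2}}\le C_k\delta$. Apply $k$ derivatives and one difference quotient to (\ref{fix}). The terms in which all of these fall on a single factor $w$ have $\mathcal C^{2,1/2}$ norm at most $C\delta$ times that of the left hand side, with $C$ independent of $k$, so they can be absorbed. The other terms are bounded by $C_{k+1}\delta$. By induction, $w=\Oi(\delta)$.
\end{proof}

\section{Adding a primitive metric with uniform bounds}

\begin{proposition}\label{add}
Let $N-n-s\ge2n$, and let $F$ be $\sigma$-regular and $\sigma$-free on $B_3$. Let $\xi\in\R^n$ be a unit vector, and let $0\le a\in\mathcal C_c^\infty(B_1)$ satisfy $a=\Oi(1)$. Then there is $v\in\mathcal C_c^\infty(B_2,\R^N)$ such that:
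$$\gamma(F+v)=\gamma(F)+\sigma^2a^2\,\xi\otimes\xi,\qquad v=\Oi(\sigma),$$
and $F+v$ is $\sigma$-free on $B_3$ with a controlled constant.
\end{proposition}

\begin{proof}
{\bf 1.} We may assume that $\xi=e_1$. Let $\Pi$ be the projection onto $\ker A_F$, which has dimension at least $2n$. By Lemma \ref{pinv} and parallel transport along rays, there are orthonormal fields $E_1,E_1',\ldots,E_n,E_n'=\Oi(1)$ with values in $\ker A_F$.

Let $L$ be a large controlled constant, to be fixed in Step 3. For $\theta\in\R/2\pi\mathbb Z$, put $\theta_1=\theta$ and $\theta_k=\theta+Lx_k$ for $k\ge2$. Denoting $\partial_\theta$ by a dot, define:
$$\nu_k=\cos\theta_k\,E_k+\sin\theta_k\,E_k',\qquad \nu=\frac1{\sqrt n}\sum_{k=1}^n\nu_k,\qquad\tau=\dot\nu,\qquad V=a\nu.$$
The vectors $\nu,\tau$ are orthonormal, and $\tau$ is orthogonal to every $\nu_k$. On functions of $(x,\theta)$, the symbols $D_x$ and $\partial_j$ denote derivatives at fixed $\theta$. We have:
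\begin{equation}\label{twist}
\partial_1\tau=\Oo(1),\qquad \partial_j\tau=-\frac L{\sqrt n}\,\nu_j+\Oo(1)\quad\mbox{for }j\ge2,
\end{equation}
with bounds independent of $L$. Since $\nu=\cos\theta\,\nu|_{\theta=0}+\sin\theta\,\tau|_{\theta=0}$, the vector $\omega=(D_x\nu)^T\tau$ does not depend on $\theta$.

Put $\mathcal E(b,q)=A_F^+(\sigma b,q)$. Then $\mathcal E=\Oi(1)$, and its values are orthogonal to $\ker A_F$. If $Z-\mathcal E(b,q)$ takes values in $\ker A_F$, then by (\ref{expand}):
\begin{equation}\label{incr}
\sigma^{-2}\big(\gamma(F+\sigma Z)-\gamma(F)\big)=2\,\sym Db-2q+\gamma(Z).
\end{equation}

\medskip

{\bf 2.} For $\lambda\ge1$, let $F_1=F+\sigma Z$, where:
$$Z=\Big(\frac{V+Z_1}{\lambda}+\frac{Z_2}{\lambda^2}+\frac{Z_3}{\lambda^3}\Big)\Big|_{\theta=\lambda x_1},\qquad
Z_1=\mathcal E(0,q_1),\quad Z_2=\mathcal E(b_2,q_2),\quad Z_3=\mathcal E(b_3,0).$$
Here $q_1$ depends only on $x$, while $b_2,q_2,b_3$ depend on $(x,\theta)$. Write $H=D_x(V+Z_1)$, and note that $\dot V$ is orthogonal to $\dot Z_2$ and $\dot Z_3$. The term of order $\lambda^0$ in (\ref{incr}) is $a^2\xi\otimes\xi$. The terms of orders $\lambda^{-1}$ and $\lambda^{-2}$ vanish provided that:
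\begin{equation}\label{orders}
q_1=\xi\odot(\dot b_2+H^T\dot V),\qquad
q_2=\sym D_xb_2+\tfrac12H^TH+\xi\odot\big(\dot b_3+\rho(Z_2)\big),
\end{equation}
where $\rho(Z_2)=H^T\dot Z_2+\frac12|\dot Z_2|^2\xi+(D_xZ_2)^T\dot V$. The first equation is solved by:
$$q_1=a^2\,\xi\odot\omega,\qquad b_2=-(D_xZ_1)^TV.$$
For the second one, let $q_2'=\sym D_xb_2+\frac12H^TH$, let $\bar\rho(x)$ be the $\theta$-average of $\rho(\mathcal E(b_2,q_2'))$, and put $q_2=q_2'+\xi\odot\bar\rho$. Adding to $Z_2$ a term independent of $\theta$ does not change the average of $\rho(Z_2)$. We can therefore take for $b_3$ the periodic primitive of $\bar\rho-\rho(Z_2)$ with zero average, and (\ref{orders}) holds.

All these fields are $\Oi(1)$ in $(x,\theta)$ and vanish outside $\mathrm{supp}\,a$. In the variable $y=\lambda x$ we obtain, uniformly in $\lambda$:
\begin{equation}\label{err}
h:=\gamma(F)+\sigma^2a^2\xi\otimes\xi-\gamma(F_1)=\Oi(\sigma^2\lambda^{-3}).
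\end{equation}
Observe also that $Z_1$ and $b_2$ have the form $a^2\Oi(1)$, while $H^TH=Da\otimes Da+a\,\Oi(1)$. Consequently:
\begin{equation}\label{Z2}
|\ddot Z_2|\le Ca.
\end{equation}

\medskip

{\bf 3.} We now show that $F_1$ is $\sigma$-free, uniformly for large $\lambda$. Fix $(b,q)\in\R^n\times\Sym$ and put $m=|b|+|q|$. Differentiating $Z$ gives:
\begin{equation}\label{rows}
A_{F_1}^T(b,q)=A_F^T(b,q)+\sigma(b\cdot\xi)a\tau+q_{11}(\ddot Z_2-\lambda a\nu)+2\sum_{j=1}^nq_{1j}\,\partial_j(a\tau)+\Oo(m/\lambda).
\end{equation}
To normalize the term containing $\lambda$, let:
$$\mu=(1+\lambda^2a^2)^{1/2},\qquad J=\Id-(1-\mu^{-1})\,\nu\otimes\nu,\qquad z=JA_{F_1}^T(b,q),\qquad S=a\sum_{j=1}^n|q_{1j}|.$$
Apply $\Id-\Pi$ to (\ref{rows}). By (\ref{free}) and (\ref{Z2}):
\begin{equation}\label{one}
cm\le|z|+CS+Cm/\lambda.
\end{equation}
Next, take the scalar product of (\ref{rows}) with $\nu_k-\nu_1$, where $k\ge2$. This vector lies in $\ker A_F$ and is orthogonal to $\nu$ and $\tau$. By (\ref{twist}):
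$$La|q_{1k}|\le C_0S+C\big(|z|+a|q_{11}|+m/\lambda\big),$$
where $C_0$ is independent of $L$. We fix $L=2nC_0$ and sum over $k$, to get:
\begin{equation}\label{two}
S\le C\big(|z|+a|q_{11}|+m/\lambda\big).
\end{equation}
Finally, the scalar product of (\ref{rows}) with $\nu$ yields $\lambda a|q_{11}|\le\mu|z|+C(S+m/\lambda)$. Since $\mu\le C\lambda$, this and (\ref{two}) give $S\le C(|z|+m/\lambda)$ for large $\lambda$. By (\ref{one}):
\begin{equation}\label{low}
|A_{F_1}^T(b,q)|\ge|JA_{F_1}^T(b,q)|\ge c\,(|b|+|q|).
\end{equation}

\medskip

{\bf 4.} It remains to remove the error $h$. We work in the variable $y\in B_{3\lambda}$, in which all derivatives of positive order of $\lambda a$ are bounded. Hence $1/\mu$, $\lambda a/\mu$ and $J$ are $\Oi(1)$. Since $A_FJ=A_F$, it follows that:
$$\tilde A:=A_{F_1}J=A_F+\Oi(1).$$
By (\ref{low}) and Lemma \ref{pinv}, the field $J\tilde A^+=\Oi(1)$ is a right inverse of $A_{F_1}$.

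We apply Lemma \ref{gunther} to $G(y)=\lambda F_1(y/\lambda)$, with:
$$\Lambda=\lambda/\sigma,\qquad\delta=1/\lambda,\qquad E(b,q)=J\tilde A^+(b,\Lambda q).$$
Here $\chi=1$ on $B_\lambda$, $\mathrm{supp}\,\chi\subset B_{2\lambda}$, and $E$ is cut off in $B_{3\lambda}\setminus B_{2\lambda}$. By (\ref{err}), for large $\lambda$ we get $\hat v=\Oi(\sigma\lambda^{-2})$ with $\gamma(G+\hat v)=\gamma(G)+h$.

Put $v(x)=\sigma Z(x)+\lambda^{-1}\hat v(\lambda x)$. Then $F+v$ has the required metric. Also, $A_{F+v}-A_{F_1}=\Oo(1/\lambda)$, so $F+v$ is $\sigma$-free by (\ref{low}). All the lower bounds imposed on $\lambda$ are controlled. Fixing a controlled $\lambda$ above them gives $v=\Oi(\sigma)$.
\end{proof}

\section{Making a map free at a small metric cost}

A generic displacement of size $\sigma$ changes the metric by about $\sigma|D^2F|$, which may be much larger than $\sigma^2$. We therefore move only in the normal directions where $F$ bends little.

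\begin{lemma}\label{freeing}
Let $N-n-s\ge n$, let $F$ be $\sigma$-regular on $B_4$, and let $0<\delta<1$. If $\sigma\le\sigma_0(\delta)$, then there is $v\in\mathcal C_c^\infty(B_4,\R^N)$ such that:
$$v=\Oi(\delta\sigma),\qquad\gamma(F+v)-\gamma(F)=\Oi(\delta\sigma^2),$$
and $F+v$ is $\sigma$-free on $B_3$ with constant $c(\delta)$. The positive numbers $\sigma_0(\delta)$ and $c(\delta)$ are controlled for each fixed $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the range of $DF(0)$ and $\mathcal N=\mathcal T^\perp$. We denote orthogonal projections by $\pi$. By (\ref{reg}), we have $\partial_kF\cdot\partial_{ij}F=\Oo(\sigma)$ and $DF-DF(0)=\Oo(\sigma^{2/3})$. Hence:
\begin{equation}\label{tang}
\pi_{\mathcal T}D^2F=\Oo(\sigma),\qquad\pi_{\mathcal N}DF=\Oo(\sigma^{2/3}).
\end{equation}
Define $L(x):\Sym\to\mathcal N$ by $Lq=\sigma^{-1}\pi_{\mathcal N}\sum q_{ij}\partial_{ij}F$. Then $DL=\Oi(1)$, so $|L-L(0)|\le C_1$ on $B_4$.

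Let $S_1\subset\Sym$ be spanned by the singular vectors of $L(0)$ with singular values at least $C_1+1$, and let $S_2=S_1^\perp$. Put $W_1=L(0)S_1$ and $W_2=\mathcal N\cap W_1^\perp$. Among the blocks $L_{ij}:S_j\to W_i$ of $L$, the block $L_{11}$ is invertible with $|L_{11}^{-1}|\le1$, and the other three are $\Oi(1)$. Therefore:
$$R=L_{22}-L_{21}L_{11}^{-1}L_{12}=\Oi(1).$$

Let $d=\dim\mathrm{Hom}(S_2,W_2)$. If $d=0$, we put $Y=0$. Otherwise, the non-injective maps form an algebraic set $\Sigma\subset\mathrm{Hom}(S_2,W_2)$ of codimension $N-n-s+1\ge n+1$. For $t<1$, a bounded part of $\Sigma$ is covered by $Ct^{n+1-d}$ balls of radius $t$, and $R(B_3)$ is covered by $Ct^{-n}$ such balls. The set of $Y$ with $|Y|\le1$, for which $R(B_3)+Y$ comes within distance $t$ of $\Sigma$, thus has volume at most $Ct$. We can hence choose $|Y|\le\delta$ such that the least singular value of $R+Y$ is at least $c\delta^d$ on $B_3$. In both cases, block elimination gives:
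\begin{equation}\label{inj}
|(L+Y\pi_{S_2})q|\ge c(\delta)|q|\qquad\mbox{on }B_3.
\end{equation}

Put $v=\frac12\sigma\chi\,Y\pi_{S_2}(x\otimes x)$, where $\chi\in\mathcal C_c^\infty(B_4)$ equals $1$ on $B_3$. This field takes values in $W_2$. Since $\pi_{W_2}DF(0)=0$ and $\pi_{W_2}D^2F=\Oi(\sigma)$, we have $\pi_{W_2}DF=\Oi(\sigma)$, and the bound on the metric follows.

Finally, let $z=A_{F+v}^T(b,q)$ at a point of $B_3$. Projecting onto $\mathcal T$ and $\mathcal N$, and using (\ref{tang}) and (\ref{inj}), we get:
$$|b|\le C(|z|+|q|),\qquad c(\delta)|q|\le|z|+C\sigma^{2/3}|b|.$$
For small $\sigma$ these imply (\ref{free}).
\end{proof}

\section{The choice of the wavelength and the smoothing}

Fix $u\in W^{2,p}_{iso}(M,\R^N)$, a number $K\ge1$ and a smooth map $\hat u:M\to\R^N$. Set:
\begin{equation}\label{f}
f=(|\nabla^2u|-K)_++K^3|\nabla^2(u-\hat u)|\in L^p(M).
\end{equation}
From now on, $\sigma$ is small in terms of $u$, $K$ and $\hat u$. Controlled constants do not depend on these three data.

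We use normal coordinates at $x\in M$, rescaled by a small factor $r$. Since $M$ is Lipschitz, there is a controlled $C_*$ with the following property. In each such chart, there is a domain $\mathcal D$ with $\mathrm{int}\,M\cap B_{25}\subset\mathcal D\subset M\cap B_{C_*}$, which is star-shaped with respect to a ball of radius $1/C_*$.

Let $\kappa=2n/(n+2)$, so that $1\le\kappa<p$ and $W^{1,\kappa}(\mathcal D)\subset L^2(\mathcal D)$. We call the pair $(x,r)$ \emph{good} if:
\begin{equation}\label{good}
r\Big(\fint_{M\cap B(x,C_*r)}f^\kappa\Big)^{1/\kappa}\le\sigma,
\end{equation}
and \emph{bad} otherwise. Put $\eta=10^{-3}$.

\begin{lemma}\label{scale}
There is an $\eta$-Lipschitz function $\e:M\to(0,K\sigma]$ such that $(x,\e(x))$ is good for every $x\in M$, and:
$$\|\sigma/\e\|_{L^p(M)}\le C\big(K^{-1}+\|f\|_{L^p(M)}\big).$$
\end{lemma}

\begin{proof}
Start with $\e^0\equiv K\sigma$. Suppose that $(x_k,r_k)$ is bad for some $x_k\in M$, where $r_k=\e^k(x_k)$. We then put:
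$$\e^{k+1}=\min\big\{\e^k,\ r_k/2+\eta\,\mathrm{dist}(\cdot,x_k)\big\}.$$
For $l>k$ we have $r_l\le r_k/2+\eta\,\mathrm{dist}(x_l,x_k)$. Hence the balls $B(x_k,r_k)$ whose radii lie in a given interval $(t,4t/3]$ are disjoint. By H\"older's inequality:
$$r_k^{p-n}\int_{M\cap B(x_k,C_*r_k)}f^p\ge c\sigma^p.$$
Since $p\ge n$ and $f^p$ is integrable, the radii $r_k$ are bounded away from zero. The process therefore stops after finitely many steps, and we call $\e$ the last function.

The Lipschitz bound on $\e^k$ gives $0\le\e^k-\e^{k+1}\le r_k/2$. Where the two functions differ, $\e^{k+1}=r_k/2+\eta\,\mathrm{dist}(\cdot,x_k)$. Consequently:
$$\int_M\Big((\e^{k+1})^{-p}-(\e^k)^{-p}\Big)\le Cr_k\int_M\big(r_k+\mathrm{dist}(\cdot,x_k)\big)^{-p-1}\le Cr_k^{n-p}\le C\int_{M\cap B(x_k,r_k)}r_k^{-p}.$$
By the disjointness above, the sum of $r_k^{-p}$ over the balls containing a given point $y$ is at most $C$ times its largest term. As $(x_k,r_k)$ is bad, that term is at most $C\sigma^{-p}\mathcal M(f^\kappa)(y)^{p/\kappa}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Summing over $k$ and using the maximal theorem with exponent $p/\kappa>1$, we obtain:
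$$\int_M\e^{-p}\le C(K\sigma)^{-p}+C\sigma^{-p}\int_Mf^p.\qedhere$$
\end{proof}

Choose now a maximal family of points $x_j\in M$ for which the balls $B(x_j,\e_j/10)$ are disjoint, where $\e_j=\e(x_j)$. Write $B^j_t=B(x_j,t\e_j)$. The balls $B^j_{1/2}$ cover $M$. If $B^i_5$ meets $B^j_5$, then $\e_i/\e_j\in[1/2,2]$ and $B^i_5\subset B^j_{25}$. The indices split into a controlled number of \emph{classes}, so that within each class the balls $B^j_5$ are disjoint.

By \emph{chart $j$} we mean $\phi_j(x)=\exp_{x_j}(\e_jx)$. In this chart, a map $F$ is represented by $\e_j^{-1}F\circ\phi_j$, and the metric by $g_j=\e_j^{-2}\phi_j^*g$. The metrics and the transition maps $\psi=\phi_i^{-1}\circ\phi_j$ between neighbouring charts satisfy:
\begin{equation}\label{charts}
g_j=\Id+\Oi(\e_j^2),\quad D^3g_j=\Oi(\e_j^3),\quad D^2\psi=\Oi(\e_j^2),\quad D^4\psi=\Oi(\e_j^3).
\end{equation}
As $\e_j^2\le K^2\sigma^2\le\sigma$, properties (\ref{reg}) and (\ref{free}) pass between overlapping charts with a controlled change of constants.

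\begin{lemma}\label{smooth}
There is a smooth map $F:\bigcup_jB^j_4\to\R^N$ that, in each chart $j$, is $\sigma$-regular on $B_4$ and satisfies:
$$\gamma(F)=g_j+\Oi(\sigma^2/K),\qquad|D^2(F-\hat u)|\le C\sigma,\qquad\|F-u\|_{L^2(M\cap B_4)}\le C\sigma.$$
\end{lemma}

\begin{proof}
{\bf 1.} We work in chart $j$, with its domain $\mathcal D$. Let $T_k$ denote the Taylor polynomial of degree $k$, averaged with a smooth weight over the ball with respect to which $\mathcal D$ is star-shaped \cite{DS}. The operator $T_k$ is a bounded projection of $L^1(\mathcal D)$ onto the polynomials of degree at most $k$, and $\partial_iT_k=T_{k-1}\partial_i$.

Put $P_j=T_3u$, $w_j=u-P_j$ and $A_j=DP_j(0)$. By (\ref{f}), (\ref{good}) and (\ref{charts}), for small $\sigma$:
$$\|D^2u\|_{L^\kappa(\mathcal D)}\le CK^2\sigma,\qquad\|D^2(u-\hat u)\|_{L^\kappa(\mathcal D)}\le C\sigma/K^3.$$
In the chart, $|D^3\hat u|+|D^4\hat u|$ is bounded by $\e_j^2$ times a constant depending on $\hat u$, and hence by $\sigma/K^3$. Writing $u=\hat u+(u-\hat u)$ and using the Sobolev--Poincar\'e inequality, we get on $B_{C_*}$:
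\begin{equation}\label{P}
|D^2P_j|\le CK^2\sigma,\qquad |D^3P_j|+|D^2(P_j-\hat u)|+\|w_j\|_{W^{1,2}(\mathcal D)}\le C\sigma/K^3.
\end{equation}

\medskip

{\bf 2.} Let $h=g_j-\gamma(P_j)$. By (\ref{charts}) and (\ref{P}), we have $D^3h=\Oi(\sigma^2/K)$. Since $u$ is isometric, on $\mathcal D$ there holds:
$$h=2\,\sym D(A_j^Tw_j)+e,\qquad e=2\,\sym\big((DP_j-A_j)^TDw_j\big)+\gamma(w_j),$$
and $\|e\|_{L^1(\mathcal D)}\le C\sigma^2/K$. As $T_3w_j=0$, it follows that $T_2h=T_2e$. Together with the bound on $D^3h$, this gives:
\begin{equation}\label{defect}
\gamma(P_j)=g_j+\Oi(\sigma^2/K).
\end{equation}
In particular, $\|\sym D(A_j^Tw_j)\|_{L^1(\mathcal D)}\le C\sigma^2/K$.

We now use the Korn--Poincar\'e inequality on star-shaped domains \cite{Re}: the $L^1(\mathcal D)$ distance of a vector field $X$ from the infinitesimal rigid motions is at most $C\|\sym DX\|_{L^1(\mathcal D)}$. Since $T_3$ fixes these motions and annihilates $A_j^Tw_j$, we conclude:
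\begin{equation}\label{korn}
\|A_j^Tw_j\|_{L^1(\mathcal D)}\le C\sigma^2/K.
\end{equation}

\medskip

{\bf 3.} Suppose that $B^i_5$ meets $B^j_4$, and represent $P_i$ and $w_i$ in chart $j$. Let $R_i=P_i-P_j$. By (\ref{charts}) and (\ref{P}), we have $D^4R_i=\Oi(\sigma^2/K)$ on $B^i_5$.

The set $M\cap B^i_1$ contains a ball of controlled radius in the chart, and on this ball $R_i=w_j-w_i$. By (\ref{P}) and the equivalence of norms on cubic polynomials, $R_i=\Oi(\sigma/K^3)$ on $B^i_5$. Consequently $A_j=A_iQ+\Oo(K^2\sigma)$ for a bounded constant matrix $Q$. Using (\ref{korn}) for both indices, we see that $A_j^TR_i$ has $L^1$ norm at most $C\sigma^2/K$ on the same ball. Thus:
\begin{equation}\label{diff}
R_i=\Oi(\sigma/K^3),\qquad A_j^TR_i=\Oi(\sigma^2/K)\qquad\mbox{on }B^i_5.
\end{equation}

Let $\zeta_i\in\mathcal C_c^\infty(B^i_5)$ be $\Oi(1)$ in the charts, with sum $1$ on $\bigcup_jB^j_4$. Regarding each $P_i$ as a map on $B^i_5$, define $F=\sum_i\zeta_iP_i$. In chart $j$ we have $F=P_j+Z$, where $Z=\sum_i\zeta_iR_i$ obeys both bounds in (\ref{diff}). Hence:
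$$\gamma(F)-\gamma(P_j)=2\,\sym D(A_j^TZ)+2\,\sym\big((DP_j-A_j)^TDZ\big)+\gamma(Z)=\Oi(\sigma^2/K).$$
All the assertions now follow from (\ref{P}) and (\ref{defect}), because $K^2\sigma\le\sigma^{2/3}$ for small $\sigma$.
\end{proof}

\section{The approximating sequence: a proof of Theorem \ref{main}}

{\bf 1.} Fix unit vectors $\xi_1,\ldots,\xi_s$ such that the matrices $\xi_k\otimes\xi_k$ form a basis of $\Sym$, in which $\Id$ has positive coordinates. Such vectors are obtained from any basis of rank-one squares by a linear change of variables. Let $\ell_k$ be the coordinate functionals. There is $c_*>0$, depending only on $n$, such that $\ell_k(h)\ge c_*$ whenever $|h-\Id|\le c_*$.

Let $F$ be as in Lemma \ref{smooth}, and put $F_0=\sqrt{1-\sigma^2}\,F$. In each chart, $F_0$ is $\sigma$-regular and:
$$g_j-\gamma(F_0)=\sigma^2\big(g_j+\Oi(1/K)\big).$$

\medskip

{\bf 2.} We apply Lemma \ref{freeing} simultaneously in all charts of the first class, with a parameter $\delta_1$. We then apply it in the second class with a parameter $\delta_2$, and so on. Each $\delta_l$ is chosen so small that the freeness constants obtained in the previous classes are at most halved. The number of classes is controlled, so the $\delta_l$ can be taken controlled, with sum below any prescribed controlled constant.

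For $K$ above a controlled threshold and for small $\sigma$, we obtain a map $F_1$ with the following properties in every chart. It is $\sigma$-regular on $B_4$ and $\sigma$-free on $B_3$, we have $F_1-F_0=\Oi(\sigma)$, and the tensor $h=\sigma^{-2}(g-dF_1\cdot dF_1)$ satisfies:
$$h=\Oi(1),\qquad|h-\Id|\le c_*.$$

\medskip

{\bf 3.} Choose $0\le\chi_j\in\mathcal C_c^\infty(B^j_1)$, which are $\Oi(1)$ in the charts, with $\sum_j\chi_j^2=1$ on $M$. In chart $j$:
$$\chi_j^2h=\sum_{k=1}^sa_{jk}^2\,\xi_k\otimes\xi_k,\qquad a_{jk}=\chi_j\sqrt{\ell_k(h)}=\Oi(1).$$
For each class and each $k$ in turn, we apply Proposition \ref{add} to $a_{jk}$ and $\xi_k$, simultaneously for all $j$ in the class. Each application preserves $\sigma$-regularity. It also preserves $\sigma$-freeness on all the balls $B^i_3$, because the map changes only within the balls $B^j_2$ of the class, where the new map is $\sigma$-free.

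There is a controlled number of applications, so all constants remain controlled. We arrive at a smooth free map $\tilde u$, with $\tilde u-F_0=\Oi(\sigma)$ in every chart, and with:
$$d\tilde u\cdot d\tilde u=dF_1\cdot dF_1+\sigma^2\sum_j\chi_j^2h=g\qquad\mbox{on }M.$$

\medskip

{\bf 4.} By Lemma \ref{smooth}, $|D^2(\tilde u-\hat u)|\le C\sigma$ in every chart. The Christoffel symbols of $g_j$ are $\Oo(\e_j^2)$, so undoing the scaling gives, for small $\sigma$:
\begin{equation}\label{final}
|\nabla^2(\tilde u-\hat u)|\le C\sigma/\e\qquad\mbox{on }M.
\end{equation}
Likewise, $\tilde u\to u$ in $L^2(M)$ as $\sigma\to0$. By (\ref{final}), (\ref{f}) and Lemma \ref{scale}:
$$\limsup_{\sigma\to0}\|\tilde u-u\|_{W^{2,p}}\le C\Big(K^{-1}+\big\|(|\nabla^2u|-K)_+\big\|_{L^p}+K^3\|\nabla^2(u-\hat u)\|_{L^p}\Big).$$
Here $C$ is independent of $K$ and $\hat u$. Choosing first $K$ large and then $\hat u$ close to $u$ in $W^{2,p}$, we make the right hand side arbitrarily small. This proves (i).

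If $u\in\mathcal C^2$, take $K\ge\|\nabla^2u\|_{L^\infty}$ and $\|\nabla^2(u-\hat u)\|_{L^\infty}\le K^{-4}$. Then $f\le1/K$, so we may use $\e\equiv K\sigma$. By (\ref{final}), $|\nabla^2(\tilde u-u)|\le C/K$ on $M$. Together with the $L^2$ convergence, this proves (ii). \qed

\section{The normal Euler number: a proof of Theorem \ref{counter}}

{\bf 1.} The map $u$ is a variant of Whitney's Lagrangian sphere. It is $\mathcal C^{1,1}$, because so is $x'\mapsto|x'|x'$. Write $(x_0,x')=(\cos t,\omega\sin t)$, with $\omega\in S^{n-1}$. Then:
$$u=e^{it}\sin t\;\omega,\qquad du=e^{2it}\omega\,dt+e^{it}\sin t\;d\omega.$$
Since $\omega\cdot d\omega=0$, the Hermitian product of $\mathbb C^n$ pulls back to the real form $dt^2+\sin^2t\,|d\omega|^2$. Thus $u$ is isometric and Lagrangian, and by continuity this holds also at the poles. Multiplication by $i$ identifies its tangent and normal bundles. As $n$ is even, its normal Euler number is $\pm2$.

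\medskip

{\bf 2.} Let $u_k:S^n\to\R^{2n}$ be a smooth isometric immersion, with second fundamental form $B$. By the Gauss equation, $|\mathrm{tr}\,B|^2=|B|^2+n(n-1)>0$. As is classical, the normal bundle therefore has a nowhere vanishing section, and its Euler number is $0$.

Suppose that $u_k\to u$ in $W^{2,n}$. Then the Gauss maps $G_k$, with values in the Grassmannian of oriented $n$-planes in $\R^{2n}$, converge in $W^{1,n}$ to the Lipschitz Gauss map $G$ of $u$. Let $\beta$ be a smooth closed $n$-form representing the Euler class of the universal normal bundle. We obtain:
$$0=\lim_{k\to\infty}\int_{S^n}G_k^*\beta=\int_{S^n}G^*\beta=\pm2,$$
which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BDD} P. Binev, W. Dahmen and R. DeVore, \emph{Adaptive finite element methods with convergence rates}, Numer. Math. {\bf 97} (2004), 219--268.

\bibitem{DKM} G. Derfner, R. Kupferman and C. Maor, \emph{Branch points and non-density for finite-bending isometric immersions of hyperbolic surfaces}, arXiv:2608.10550.

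\bibitem{DS} T. Dupont and R. Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. {\bf 34} (1980), 441--463.

\bibitem{FJM} G. Friesecke, R. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. {\bf 55} (2002), 1461--1506.

\bibitem{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Gu1} M. G\"unther, \emph{On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. {\bf 7} (1989), 69--77.

\bibitem{Gu2} M. G\"unther, \emph{Zum Einbettungssatz von J. Nash}, Math. Nachr. {\bf 144} (1989), 165--187.

\bibitem{Ho} P. Hornung, \emph{Approximation of flat $W^{2,2}$ isometric immersions by smooth ones}, Arch. Ration. Mech. Anal. {\bf 199} (2011), 1015--1067.

\bibitem{JP} R. Jerrard and M.R. Pakzad, \emph{Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension}, arXiv:1405.4765.

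\bibitem{KS} R. Kupferman and J. Solomon, \emph{A Riemannian approach to reduced plate, shell, and rod theories}, J. Funct. Anal. {\bf 266} (2014), 2989--3039.

\bibitem{LP} Z. Liu and M.R. Pakzad, \emph{Rigidity and regularity of co-dimension one Sobolev isometric immersions}, arXiv:1302.0075.

\bibitem{Na1} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{Na2} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. {\bf 63} (1956), 20--63.

\bibitem{OA} OpenAI, \emph{Smooth isometric immersions of closed surfaces into Euclidean four-space}, preprint (2026), github.com/openai/math.

\bibitem{Pa} M.R. Pakzad, \emph{On the Sobolev space of isometric immersions}, J. Differential Geom. {\bf 66} (2004), 47--69.

\bibitem{Re} Yu.G. Reshetnyak, \emph{Estimates for certain differential operators with finite-dimensional kernel}, Siberian Math. J. {\bf 11} (1970), 315--326.

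\end{thebibliography}

\end{document}
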